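# Structural liveness of Petri nets is EXPSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every structurally live Petri net has a live marking of doubly exponential size, and that structural liveness is EXPSPACE-complete. The best previous upper bound for general nets was Ackermannian. Both results follow from a theorem on semilinear targets: given a net and a semilinear set $Y$, one can decide in exponential space whether some marking cannot reach $Y$. The same holds for deciding whether infinitely many markings cannot reach $Y$.

## 1. Introduction

A marking is *live* if, from every marking reachable from it, every transition can eventually be fired. A net is *structurally live* if it has a live marking.

### Previous results

Liveness of a given marking is Ackermann-complete, like reachability (see [6]). Best and Esparza [1] pointed out that even the decidability of structural liveness was open. Jančar and Purser [8] proved it decidable and EXPSPACE-hard. The work of Jančar and Leroux on home spaces [4] gives an Ackermannian upper bound.

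Tight bounds were known for subclasses. Jančar and Valůšek [9] proved PSPACE-completeness for immediate observation nets and their branching variants. Jančar, Leroux and Valůšek [6] proved EXPSPACE-completeness for conservative and structurally bounded nets. They also bounded the least live marking doubly exponentially in nets whose reachability graph has a live bottom component. They leave the general case open, as well as the case of structurally reversible nets.

Motivated by this problem, Jančar, Leroux and Sutre [5] asked whether the complement of the reachability set of a vector addition system with states (VASS) is empty (*co-emptiness*) or finite (*co-finiteness*). They proved both problems EXPSPACE-complete for a single initial configuration. For semilinear initial sets they proved co-emptiness decidable, with no complexity bound, and co-finiteness decidable under a conjecture. Guttenberg, Raskin and Esparza [3] later proved that an infinite complement of a reachability set contains an infinite linear set.

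### New results

Numbers are written in binary unless stated otherwise. We assume without loss of generality that the number $d$ of places and all weight bounds are at least 2. The norm $\|\cdot\|$ is the maximum norm.

**Theorem 1.** *Structural liveness of Petri nets is EXPSPACE-complete. For a net $N$ with $d$ places and weights at most $W$:*

1. *If $N$ is structurally live, it has a live marking of norm at most $W^{d^{O(d)}}$.*
2. *Structural liveness is decidable in space $d^{O(d)}\cdot\mathrm{poly}(|N|)$. For fixed $d$ and unary weights it is decidable in polynomial time.*

*The same holds for partial structural liveness [7], where only a given set of transitions has to be live.*

For a finite set $V$ of vectors, let $\operatorname{mon}(V)$ and $\operatorname{cone}(V)$ be the sets of its nonnegative integer and nonnegative real combinations. A semilinear set is given as

$$Y=\bigcup_{(a,P)\in\mathcal Y}\bigl(a+\operatorname{mon}(P)\bigr),$$

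where $\mathcal Y$ is finite, each base $a$ lies in $\mathbb N^d$, and each period set $P\subseteq\mathbb N^d$ is finite. Let $\Pi$ be the set of all periods that occur, and let $k=|\Pi|$. Let $w$ bound the weights of the net and the norms of all bases and periods. An *avoider* is a marking from which no element of $Y$ is reachable.

**Theorem 2.** *Given a net and a semilinear set $Y$, the following hold.*

1. *If there is an avoider, there is one of norm at most $w^{(d+k)^{O(d)}}$. Deciding whether there is an avoider is EXPSPACE-complete.*
2. *If there are infinitely many avoiders, there is a ray $x+\mathbb N r$ of avoiders with $r\ne0$ and $\|x\|,\|r\|\le w^{(d+k)^{O(d^2)}}$. Deciding whether there are infinitely many avoiders is EXPSPACE-complete.*

**Corollary 3.** *Co-emptiness and co-finiteness for VASS with semilinear initial sets are EXPSPACE-complete. So is the existence of a live and bounded marking in a Petri net. The existence of a deadlock-free marking, and the existence of infinitely many live markings, are in EXPSPACE.*

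### The idea

A small live marking does not by itself give an algorithm, because checking liveness is Ackermann-hard. We instead look for an avoider with a simple certificate.

We first move to a region where some places form a small strongly connected control graph and all other places can repeatedly be made large. For each linear part of the target, Farkas' lemma gives two alternatives.

- Every cycle of the control graph can be undone, up to a surplus made of periods of the target. The surplus is harmless, and reaching this part of the target becomes a lattice condition.
- Some linear form is bounded above on this part of the target, does not decrease on any cycle, and increases on some cycle. By running the net, we make the form so large that this part can never be reached.

This dichotomy, together with the freedom to replace an avoider by one of its successors, removes the reversibility assumption of [6].

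Separating small from large places goes back to Rackoff [12]. Combining it with control graphs and the Steinitz lemma follows Leroux's work on mutual reachability [10, 11]. Lattices and small solutions of linear constraints were applied to structural liveness in [6].

Sections 2–7 prove Theorem 1. Section 8 treats infinitely many avoiders, and Section 9 gives the lower bounds of Theorem 2 and proves Corollary 3.

## 2. Notation and standard tools

A net is a finite set of transitions $t=(t^-,t^+)\in\mathbb N^d\times\mathbb N^d$, with effects $\Delta t=t^+-t^-$. If $x\ge t^-$, firing $t$ leads from $x$ to $x+\Delta t$. Effects extend additively to sequences, and $\to^*$ denotes reachability.

We use monotonicity freely: $x\to^*y$ implies $x+v\to^*y+v$ for $v\in\mathbb N^d$. A marking *can cover* $u$ if it can reach a marking $\ge u$. The expression $\min(y,R)$ is meant componentwise, and $\varphi\cdot V\ge0$ means that $\varphi\cdot v\ge0$ for all $v\in V$.

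**Lemma 4 (Rackoff [12]).** *Consider a directed graph with at most $n$ vertices whose edges are labelled by transitions on at most $d$ places, with weights at most $w$. A run follows a walk and fires its labels. Let $\|u\|\le h$, where $h\ge1$, and put*

$$R=\operatorname{Rk}(n,w,h):=(2nwh)^{(d+1)^d}.$$

*If $u$ can be covered from vertex $q$ and marking $y$, then it can be covered in at most $R$ steps, and also from vertex $q$ and marking $\min(y,R)$.*

*Proof.* Put $\ell_0=0$, $r_i=h+w\ell_i$ and $\ell_{i+1}=\ell_i+nr_i^d$. We show that $\ell_i$ steps suffice when there are $i$ places. This is clear for $i=0$.

Take a shortest covering run with $i+1$ places. It repeats no configuration, so within $nr_i^d$ steps it either ends or has at least $r_i$ tokens on some place. In the second case, ignore that place and use induction to finish in at most $\ell_i$ further steps. The ignored place permits these steps and keeps at least $h$ tokens.

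For the same reason, a covering run of length at most $\ell_d$ remains one when the initial entries are truncated at any value $\ge r_d$. Finally, $r_{i+1}\le2nwr_i^d$ gives $\ell_d\le r_d\le R$. ∎

The next facts are the standard consequences of the Farkas–Minkowski–Weyl theorem, Carathéodory's theorem and Cramer's rule [13].

**Fact 5.** *Let $V\subseteq\mathbb Z^d$ consist of vectors of norm at most $c$, where $c\ge1$, and let $\kappa=(dc)^d$.*

- **(a)** *If $z\notin\operatorname{cone}(V)$, some $\varphi\in\mathbb Z^d$ with $\|\varphi\|\le\kappa$ satisfies $\varphi\cdot V\ge0$ and $\varphi\cdot z<0$.*
- **(b)** *The cone $\{z\in\mathbb R^d: z\cdot V\ge0\}$ is generated by integer vectors of norm at most $\kappa$.*
- **(c)** *Every element of $\operatorname{cone}(V)$ lies in $\operatorname{cone}(E)$ for some linearly independent $E\subseteq V$. For each independent $E$ there is an integer $\delta_E\in[1,\kappa]$ such that, whenever $z=\sum_{v\in E}\alpha_vv$ is integral, each $\delta_E\alpha_v$ is an integer of absolute value at most $\kappa\|z\|/c$.*

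**Fact 6 (Steinitz lemma [2]).** *Vectors $v_1,\dots,v_m\in\mathbb R^d$ of norm at most $c$, with sum $v$, can be reordered so that $\|v_1+\dots+v_i-\frac imv\|\le2dc$ for every $i$.*

This is the usual zero-sum statement applied to the vectors $v_i-v/m$.

## 3. Frames

Fix $N$, $\mathcal Y$ and $w$. For an integer $n\ge1$, put

$$c=n^2w,\qquad \kappa=(dc)^d,\qquad H_0(n)=6d^2\kappa c,\qquad \Phi=\{\varphi\in\mathbb Z^d:\|\varphi\|\le\kappa\}.$$

For a set $I$ of places, $N|_I$ is the net obtained by deleting all other places.

**Definition.** A *frame* $(I,Q,n,H)$ consists of a set $I$ of places, a nonempty set $Q\subseteq[0,n]^I$ of at most $n$ markings of $N|_I$, and an integer $H\ge H_0(n)$. We require that the reachability set in $N|_I$ of every $q\in Q$ is exactly $Q$.

Let $J$ be the complement of $I$. Either set may be empty. The steps of $N|_I$ make $Q$ a strongly connected graph whose edges are labelled by transitions of $N$. All walks below are in this graph, and their effects are taken in $\mathbb Z^d$. A *path* is a walk without repeated vertices, so it has length less than $n$.

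Put $X=\{x\in\mathbb N^d:x|_I\in Q\}$. Runs from $X$ stay in $X$ and project to walks. Conversely, a walk of length at most $\ell$ from $x|_I$ can be fired from $x\in X$ whenever $x\ge w\ell$ on $J$.

A marking $x\in X$ is *high* if $x\ge H$ on $J$.

**Cycles.** Let $S$ be the set of effects of closed walks of length at most $n$, based at any vertex. Let $\Lambda$ be the group generated by $S$. Elements of $S$ vanish on $I$ and have norm at most $nw\le c$. By removing simple cycles, the effect of any walk is the effect of a path with the same endpoints plus an element of $\operatorname{mon}(S)$. In particular, closed walks have effects in $\operatorname{mon}(S)$.

For $x,y\in X$, write

$$x\sim y\quad\text{if}\quad y-x-\Delta\pi\in\Lambda,$$

where $\pi$ is a walk from $x|_I$ to $y|_I$. By strong connectivity, this does not depend on $\pi$ and is an equivalence relation. If $x\to^*y$, then $x\sim y$.

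**Potentials.** A *potential* is a vector $\varphi\in\Phi$ with $\varphi\cdot S\ge0$. It is *strict* if $\varphi\cdot s>0$ for some $s\in S$. Suppose a walk $\pi$ contains $m\ge0$ disjoint closed subwalks $\theta$, each with $\varphi\cdot\Delta\theta>0$. Deleting them and decomposing what remains gives

$$\varphi\cdot\Delta\pi\ge m-d\kappa nw. \tag{1}$$

**Finding a frame.** Fix an integer-valued function $f\ge H_0$; until Section 8 we take $f=H_0$. Define

$$h_0=1,\qquad h_{i+1}=f(h_i^d)+wh_i^d.$$

A frame is *small* if $n=h_i^d$ for some $0\le i\le d$ and $H=f(n)$. There are finitely many small frames.

The *type* of a marking is the set of vectors in $[0,h_{d+1}]^d$ that it can cover. There are finitely many types, and the type can only shrink along a run.

**Lemma 7.** *Every marking $x$ reaches a high marking $x'$ of some small frame, in a number of steps bounded independently of $x$. Every marking that is reachable from $x'$ and has the same type as $x$ can reach a high marking of that frame.*

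*Proof.* Choose a set $I$ of least size $i$ such that $x$ reaches a marking $y$ with $y\ge h_{i+1}$ outside $I$. The set of all places qualifies, so $I$ exists. By Lemma 4, such a $y$ is reachable in a bounded number of steps. Put $n=h_i^d$.

We claim that every marking reachable from $y|_I$ in $N|_I$ has all entries below $h_i$. Otherwise, a shortest run to a marking with at least $h_i$ tokens on some $p\in I$ has length at most $n$. This run can be fired from $y$ and leaves at least $f(n)\ge h_i$ tokens on every place outside $I$. Then $I\setminus\{p\}$ contradicts the choice of $I$.

So at most $n$ markings are reachable from $y|_I$, and a bottom strongly connected component $Q$ is reached within $n$ steps. Firing these steps from $y$ gives a high marking $x'$ of the frame $(I,Q,n,f(n))$.

The type of $x$ contains the vector equal to $f(n)$ on $J$ and to zero on $I$. Since runs from $x'$ stay in $X$, the last assertion follows. ∎

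## 4. Runs between high markings

Fix a frame.

**Lemma 8.** *Let $x,z\in X$ be at least $(2d+2)w\lambda$ on $J$. Suppose that*

$$z-x=\Delta\theta_1+\dots+\Delta\theta_m+\Delta\pi,$$

*where the $\theta_i$ are closed walks at $x|_I$, the walk $\pi$ leads from $x|_I$ to $z|_I$, and all these walks have length at most $\lambda$. Then $x\to^*z$.*

*Proof.* Order the $\theta_i$ by Fact 6. Each vector $x+\Delta\theta_1+\dots+\Delta\theta_i$ is then within $2dw\lambda$ of the segment from $x$ to $z-\Delta\pi$. Points of this segment are at least $(2d+1)w\lambda$ on $J$. Each of these vectors is therefore at least $w\lambda$ on $J$, so the next walk in $\theta_1\cdots\theta_m\pi$ can always be fired. ∎

The following dichotomy is the key step.

**Lemma 9.** *Let $P\subseteq\Pi$ consist of vectors that vanish on $I$. At least one of the following holds.*

1. *There is a strict potential $\varphi$ with $\varphi\cdot P\le0$.*
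2. *For all high markings $x\sim z$, there is $p\in\operatorname{mon}(P)$ with $x\to^*z+p$.*

*Proof.* Put $V=S\cup(-P)$. If $-s\notin\operatorname{cone}(V)$ for some $s\in S$, Fact 5(a) gives the first alternative. So assume $-S\subseteq\operatorname{cone}(V)$.

For $s\in S$, Fact 5(c) gives $-\delta s\in\operatorname{mon}(V)$ for some integer $\delta\ge1$. Adding $(\delta-1)s$ gives $-s\in\operatorname{mon}(V)$. Hence

$$\Lambda\subseteq\operatorname{mon}(V). \tag{2}$$

Let $x\sim z$ be high. Choose a closed walk $\gamma$ at $x|_I$ that visits every vertex and has length at most $n^2$. Then $-\Delta\gamma\in\operatorname{cone}(V)$ and $\|\Delta\gamma\|\le c$. By Fact 5(c), for some integer $\delta\in[1,\kappa]$, the vector $-\delta\Delta\gamma$ is a sum of at most $d\kappa$ elements of $V$.

For each summand from $S$, insert into $\gamma^\delta$ a closed walk of length at most $n$ with that effect. This is possible because $\gamma$ visits every vertex. We obtain a closed walk $\theta$ at $x|_I$ that visits every vertex and satisfies

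$$|\theta|\le\kappa n^2+d\kappa n,\qquad \Delta\theta\in\operatorname{mon}(P).$$

Let $\pi$ be a path from $x|_I$ to $z|_I$. By (2),

$$z-x-\Delta\pi=s_1+\dots+s_m-p_0$$

with $s_i\in S$ and $p_0\in\operatorname{mon}(P)$. Let $\theta_i$ be $\theta$ with a closed walk of effect $s_i$ and length at most $n$ inserted. Put $p=p_0+m\Delta\theta\in\operatorname{mon}(P)$. Then

$$(z+p)-x=\Delta\theta_1+\dots+\Delta\theta_m+\Delta\pi.$$

All these walks have length at most $\lambda=(d+2)\kappa n^2$. Both $x$ and $z+p$ are high, and $(2d+2)w\lambda\le6d^2\kappa c\le H$. Lemma 8 gives $x\to^*z+p$. ∎

## 5. Certificates

Let $B\subseteq X$ be the set of markings reachable from high markings. Put

$$R=\operatorname{Rk}(n,w,H),\qquad A=(k+1)Rw,\qquad L=d\kappa(A+nw)+1.$$

Note that $L>R>\max(n,H)$.

A *piece* is a pair $(b,P)$ obtained from some $(a,P')\in\mathcal Y$ as follows: $b\in(a+\operatorname{mon}(P'))\cap B$ has norm at most $A$, and $P$ is the set of periods in $P'$ that vanish on $I$.

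**Lemma 10.** *The set $Y\cap B$ is the union of the sets $b+\operatorname{mon}(P)$ over all pieces $(b,P)$.*

*Proof.* Each such set lies in $Y$, and it lies in $B$ by monotonicity.

Conversely, let $y=a+\sum_{p\in P'}\lambda_pp\in B$, where $(a,P')\in\mathcal Y$ and $\lambda_p\in\mathbb N$. Put $b=a+\sum_p\min(\lambda_p,R)\,p$. Then $\|b\|\le A$ and $b\ge\min(y,R)$. Since $y\le n$ on $I$, every period with $\lambda_p>R$ vanishes on $I$. Hence $b|_I=y|_I$ and $y\in b+\operatorname{mon}(P)$.

Reverse all edges of the frame graph, exchange $t^-$ and $t^+$ in their labels, and keep only the places in $J$. A marking of $X$ lies in $B$ exactly when it can cover $(H,\dots,H)$ in this reversed system. Lemma 4 therefore gives $b\in B$. ∎

**Definition.** A marking $x$ is *certified* if it is high and every piece $(b,P)$ satisfies at least one of these conditions:

- **(C1)** Some potential $\varphi$ has $\varphi\cdot P\le0$ and $\varphi\cdot x\ge L$.
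- **(C2)** No $y\in b+\operatorname{mon}(P)$ satisfies $x\sim y$.

If $\pi$ is a path from $x|_I$ to $b|_I$, then (C2) is equivalent to

$$x-b+\Delta\pi\notin\Lambda+\operatorname{mon}(P). \tag{3}$$

**Lemma 11 (soundness).** *Every certified marking is an avoider.*

*Proof.* Suppose $x$ is certified and $x\to^*y\in Y$. Then $y\in B$, so $y\in b+\operatorname{mon}(P)$ for some piece. Since $x\sim y$, condition (C2) fails. Take $\varphi$ as in (C1). By (1),

$$d\kappa A\ \ge\ \varphi\cdot b\ \ge\ \varphi\cdot y\ \ge\ L-d\kappa nw\ >\ d\kappa A,$$

a contradiction. ∎

**Lemma 12 (completeness).** *If there is an avoider, some small frame has a certified marking.*

*Proof.* Choose an avoider whose type is minimal under inclusion among the types of avoiders. All markings reachable from it are avoiders of the same type. Lemma 7 thus gives a small frame and a high avoider $x'$ such that every marking reachable from $x'$ can reach a high marking.

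For any $s\in S$, from any high marking we can fire a path followed by a closed walk of effect $s$. Indeed, this takes at most $2n$ steps and $H\ge2nw$. Starting from $x'$, we do so $m$ times for every $s\in S$, returning to a high marking each time. If $m$ is large enough, (1) shows that we end in a high avoider $x$ with

$$\varphi\cdot x\ge L\quad\text{for every strict potential }\varphi.$$

Let $(b,P)$ be a piece. If the first alternative of Lemma 9 holds for $P$, then (C1) holds. Otherwise, suppose that (C2) fails, so $x\sim y$ for some $y\in b+\operatorname{mon}(P)$. Since $y\in B$, some high $z$ reaches $y$, and $x\sim z$. Lemma 9 gives $p\in\operatorname{mon}(P)$ with

$$x\to^*z+p\to^*y+p\in Y.$$

This is impossible because $x$ is an avoider. Hence $x$ is certified. ∎

## 6. Small certified markings

Choose a basis $S_0\subseteq S$ of the real span of $S$. Let $D$ be the product of the numbers $\delta_E$ of Fact 5(c) over all independent subsets $E$ of $S_0\cup(-S_0)\cup\Pi$. Then $D\le\kappa^{(2d+k+1)^d}$.

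For $P\subseteq\Pi$, let $C_P=\operatorname{cone}(S_0\cup(-S_0)\cup P)$. By Fact 5(c),

$$D\,(C_P\cap\mathbb Z^d)\ \subseteq\ \Lambda+\operatorname{mon}(P)\ \subseteq\ C_P. \tag{4}$$

Put $K=d(d\kappa)^d\bigl(L+\kappa^{(2d+k+1)^d}\bigr)$.

**Lemma 13.** *Every certified marking can be written as $x=x_0+\sum_{i=1}^e m_ir_i$, where $0\le e\le d$, $m_i\in\mathbb N$, and the vectors $x_0\in\mathbb N^d$ and $r_i\in\mathbb N^d\setminus\{0\}$ have norm at most $K$. This can be done so that $x_0+\sum_i j_ir_i$ is certified for all integers $0\le j_i\le m_i$. In particular, $x_0$ is certified.*

*Proof.* Consider the cone

$$\Gamma=\{z\in\mathbb R^d:\ \varphi\cdot z\ge0\text{ for all }\varphi\in\Phi\text{ with }\varphi\cdot x\ge0\}.$$

It contains $x$. It lies in the nonnegative orthant, because $\Phi$ contains the unit vectors. By Fact 5(b,c), we have $x=\sum_i\alpha_iu_i$ with at most $d$ terms, real coefficients $\alpha_i\ge0$, and nonzero integer vectors $u_i\in\Gamma$ of norm at most $(d\kappa)^d$.

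Call $i$ *large* if $\alpha_i\ge L$. For large $i$, put $r_i=Du_i$ and $m_i=\lfloor(\alpha_i-L)/D\rfloor$. Let $x_0=x-\sum_{i\text{ large}}m_ir_i$. These vectors are integral, nonnegative and of norm at most $K$.

Let $x'=x_0+\sum_{i\text{ large}} j_ir_i$ with $0\le j_i\le m_i$. Then $x'=\sum_i\alpha_i'u_i$, where $L\le\alpha_i'\le\alpha_i$ for large $i$ and $\alpha_i'=\alpha_i$ for the others. Since $\Phi=-\Phi$, for each $\varphi\in\Phi$ the numbers $\varphi\cdot u_i$ are all nonnegative or all nonpositive. So one of three cases holds:

- **(i)** $\varphi\cdot u_i=0$ for every large $i$, and $\varphi\cdot x'=\varphi\cdot x$.
- **(ii)** $\varphi\cdot u_i>0$ for some large $i$, and $\varphi\cdot x\ge\varphi\cdot x'\ge L$.
- **(iii)** $\varphi\cdot u_i<0$ for some large $i$, and $\varphi\cdot x\le\varphi\cdot x'\le-L$.

Applied to unit vectors, this shows that $x'|_I=x|_I$ and that $x'$ is high. It also shows that (C1) passes from $x$ to $x'$.

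Now suppose that (C2) fails for $x'$ and a piece $(b,P)$. By (3), $x'-b+\Delta\pi\in\Lambda+\operatorname{mon}(P)\subseteq C_P$. Every $\varphi\in\Phi$ that is nonnegative on $C_P$ then satisfies

$$\varphi\cdot x'\ge\varphi\cdot(b-\Delta\pi)\ge-d\kappa(A+nw)>-L.$$

Case (iii) is excluded for every such $\varphi$. By Fact 5(a), $u_i\in C_P$ for every large $i$. By (4), $x-x'\in\Lambda+\operatorname{mon}(P)$. Thus $x-b+\Delta\pi\in\Lambda+\operatorname{mon}(P)$, and (C2) fails for $x$ too.

So (C2) also passes from $x$ to $x'$, and $x'$ is certified. ∎

## 7. The algorithm and the proof of Theorem 1

### Upper bounds in Theorem 2(1)

By Lemmas 11–13, an avoider exists if and only if some small frame has a certified marking of norm at most $K$.

For $f=H_0$ we have $h_{i+1}\le(wh_i)^{O(d^2)}$. In a small frame, therefore, $n,H,\kappa,R\le w^{d^{O(d)}}$, and

$$A,\ L,\ K\ \le\ w^{(d+k)^{O(d)}}.$$

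This proves the size bound. All these numbers have at most $\sigma=(d+k)^{O(d)}\log w$ bits.

The algorithm enumerates $I$, $n=h_i^d$ and $x\in[0,K]^d$. It takes $Q$ to be the reachability set of $x|_I$ in $N|_I$, and tests whether this gives a frame in which $x$ is certified. It never stores $Q$, $S$ or the set of pieces. It uses four tests instead.

1. **The frame.** Inside $[0,n]^I$, test which markings are reachable from $x|_I$. Check that $x|_I$ lies in this box, that no reachable marking has a successor outside it, that all of them lead back to $x|_I$, and that there are at most $n$ of them. This also decides membership in $Q$.
2. **Effects of walks.** To test whether a vector is the effect of a walk of length at most $n$ between two given vertices, track the vertex, the length and the effect. This decides membership in $S$. It also finds a vector $\Delta\pi$ for (3), where any walk with the right endpoints will do.
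3. **Membership of $b$ in $B$.** By Lemma 4, it suffices to search backwards inside $X$, for at most $R$ steps, for a high marking.
4. **Membership of $z$ in $\operatorname{mon}(V)$**, where the elements of $V$ have norm at most $c$. By Fact 6, it suffices to search from $0$ to $z$, with steps from $V$, among vectors of norm at most $\|z\|+2dc$. With $V=P'$ this tests $b\in a+\operatorname{mon}(P')$. With $V=S\cup(-S)\cup P$ it tests (3).

Each test consists of reachability questions in a graph whose vertices have $\mathrm{poly}(\sigma)$ bits, and the tests are nested to constant depth. By Savitch's theorem they run in deterministic space $\mathrm{poly}(\sigma,|N|)$. Enumerating all pieces and all $\varphi\in\Phi$ now decides whether $x$ is certified.

The algorithm accesses $\mathcal Y$ only by asking whether $(a,P)\in\mathcal Y$, for $a\in[0,w]^d$ and $P\subseteq\Pi$. Apart from answering these queries, it uses space $\mathrm{poly}(\sigma,|N|)$. This proves membership in EXPSPACE.

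### Proof of Theorem 1

Let $T'$ be the set of transitions required to be live. Let $Y$ be the set of markings that cannot cover $t^-$ for at least one $t\in T'$. The avoiders of $Y$ are exactly the markings at which all transitions of $T'$ are live.

Put $w=\operatorname{Rk}(1,W,W)=W^{d^{O(d)}}$. By Lemma 4 and monotonicity,

$$y\in Y\iff\min(y,w)\in Y. \tag{5}$$

Writing $e_j$ for the unit vectors, we obtain

$$Y=\bigcup_{a\in Y\cap[0,w]^d}\bigl(a+\operatorname{mon}\{e_j:a(j)=w\}\bigr). \tag{6}$$

Here $k\le d$. The size bound of Theorem 2(1) does not depend on the number of linear sets, so it gives a marking of norm at most $w^{d^{O(d)}}=W^{d^{O(d)}}$.

We do not write down (6). A query to it asks whether $a\in Y$, which is answered by searching for covering runs of length at most $w$. The total space is $d^{O(d)}\cdot\mathrm{poly}(|N|)$. For fixed $d$ and unary weights, all the enumerated sets and searched graphs have polynomial size, so ordinary graph search gives polynomial time.

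EXPSPACE-hardness is due to Jančar and Purser [8]. ∎

## 8. Infinitely many avoiders

We now prove the upper bounds in Theorem 2(2). The proof of Lemma 12 may lead from a large avoider to a small one, so here we stop the run early. A potential may then still be very negative. We show that this leaves enough slack to construct a run to the target.

For each $n$, define

$$\ell=(2c+1)^d\bigl(\operatorname{Rk}(n,w,2nw)+2n\bigr),\qquad \varepsilon=\frac1{20w\ell(2\kappa+1)^d},\qquad \mu=\frac{7d^2\kappa^2c}{\varepsilon}.$$

In this section small frames are defined using

$$f(n)=\max\{H_0(n),\ (2d+2)w(n^2+\mu n)\}.$$

Since $f(n)\le(wn)^{d^{O(d)}}$, small frames have $n,H\le w^{d^{O(d^2)}}$ and $K\le w^{(d+k)^{O(d^2)}}$. Below, $O(1)$ denotes a quantity bounded in terms of $N$ and $\mathcal Y$ alone.

**Lemma 14.** *For a piece $(b,P)$ of a small frame, put $V=S\cup(-P)$ and $M=\Lambda-\operatorname{mon}(P)$. There is $s^*\in\operatorname{mon}(S)$ such that every $v\in M$ with $v-s^*\in\operatorname{cone}(V)$ is a sum of at most $d\kappa\|v\|+O(1)$ elements of $V$.*

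*Proof.* Let $E\subseteq V$ be independent. By Fact 5(c), the coordinates in the basis $E$ of elements of $M\cap\operatorname{cone}(E)$ have only finitely many possible fractional parts. Apply Dickson's lemma separately for each tuple of fractional parts. This gives a finite set $U_E\subseteq M$ with

$$M\cap\operatorname{cone}(E)\subseteq U_E+\operatorname{mon}(E).$$

Since $M=\operatorname{mon}(V)-\operatorname{mon}(S)$, a single $s^*\in\operatorname{mon}(S)$ satisfies $U_E+s^*\subseteq\operatorname{mon}(V)$ for all $E$.

For $v$ as in the statement, $v-s^*\in M\cap\operatorname{cone}(E)$ for some $E$. Hence $v=(u+s^*)+v'$ with $u\in U_E$ and $v'\in\operatorname{mon}(E)$. The first term is a sum of $O(1)$ elements of $V$. By Fact 5(c), the second is a sum of at most $d\kappa\|v'\|\le d\kappa\|v\|+O(1)$ elements of $E$. ∎

**Lemma 15.** *If there are infinitely many avoiders, some small frame has infinitely many certified markings.*

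*Proof.* Choose a type $\tau$ that is minimal among the types shared by infinitely many avoiders. Only finitely many avoiders have a type strictly contained in $\tau$.

Take an avoider of type $\tau$ and sufficiently large norm $\nu$. All markings that it reaches within $\nu/(2w)$ steps have norm in $[\nu/2,2\nu]$, and hence have type $\tau$. We find a certified marking among them. This suffices, since $\nu$ can be arbitrarily large and there are finitely many small frames.

*Step 1: move all strict potentials away from zero.* By Lemma 7, we reach a high marking $x_0$ of a small frame in $O(1)$ steps. As long as the type remains $\tau$, a high marking remains reachable.

A *round* does the following for every $s\in S$. It first reaches a marking that is at least $2nw$ on $J$, and then fires a path followed by a closed walk of effect $s$. By Lemma 4 and $|S|\le(2c+1)^d$, a round needs at most $\ell$ steps. Perform $\lfloor\nu/(4w\ell)\rfloor$ rounds, which stays within the step limit above. Let $x_i$ be the marking after round $i$.

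For a strict potential $\varphi$ and $i<j$, inequality (1) gives $\varphi\cdot x_j-\varphi\cdot x_i\ge j-i-O(1)$. Thus at most $4\varepsilon\nu+O(1)$ indices satisfy $|\varphi\cdot x_i|<2\varepsilon\nu$. Over all strict potentials, this excludes at most

$$4\varepsilon\nu(2\kappa+1)^d+O(1)=\frac{\nu}{5w\ell}+O(1)$$

indices, so some $x_i$ is not excluded. By Lemma 4, it reaches a high marking $x$ in $O(1)$ steps. This $x$ is an avoider with norm in $[\nu/2,2\nu]$, and

$$|\varphi\cdot x|\ge\varepsilon\nu\quad\text{for every strict potential }\varphi. \tag{7}$$

*Step 2: $x$ is certified.* Suppose that a piece $(b,P)$ violates both (C1) and (C2). Take $V,M,s^*$ from Lemma 14. Choose a high marking $z\to^*b$ depending only on the frame and the piece, so that $\|z\|=O(1)$.

Let $\pi$ be a path from $x|_I$ to $z|_I$. Let $\gamma$ be a closed walk at $x|_I$ of length at most $n^2$ that visits all vertices. Put

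$$m=\left\lfloor\frac{\varepsilon\nu}{2d\kappa c}\right\rfloor,\qquad v=z-x-\Delta\pi-m\Delta\gamma.$$

Since (C2) fails, $x\sim b+p_0\sim z+p_0$ for some $p_0\in\operatorname{mon}(P)$. Hence $v\in M$.

We claim that $v-s^*\in\operatorname{cone}(V)$. Let $\varphi\in\Phi$ satisfy $\varphi\cdot V\ge0$, so $\varphi$ is a potential with $\varphi\cdot P\le0$.

- If $\varphi$ is not strict, it vanishes on $\Lambda$. It is then nonnegative on $M$, which contains $v-s^*$.
- If $\varphi$ is strict, then $\varphi\cdot x<L$ because (C1) fails. For large $\nu$, (7) forces $\varphi\cdot x\le-\varepsilon\nu$. Hence $\varphi\cdot(v-s^*)\ge\varepsilon\nu-md\kappa c-O(1)>0$.

The claim follows from Fact 5(a).

We have $\|v\|\le\frac52\nu+O(1)$. For large $\nu$, Lemma 14 therefore writes $v$ as a sum of at most $3d\kappa\nu\le\mu m$ elements of $V$. That is,

$$(z+p)-x=m\Delta\gamma+s_1+\dots+s_j+\Delta\pi,$$

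with $p\in\operatorname{mon}(P)$, $s_i\in S$ and $j\le\mu m$.

Distribute closed walks of length at most $n$ with effects $s_1,\dots,s_j$ among $m$ copies of $\gamma$, at most $\mu$ per copy. Lemma 8, with $\lambda=n^2+\mu n$, gives

$$x\to^*z+p\to^*b+p\in Y.$$

This contradicts the fact that $x$ is an avoider. ∎

Now apply Lemma 13 to the infinitely many certified markings of this frame. Infinitely many of them have the same tuple $(x_0,r_1,\dots,r_e)$, and among these some coefficient $m_i$ is unbounded. Every marking of $x_0+\mathbb Nr_i$ is therefore certified, and hence an avoider. This is the ray claimed in Theorem 2(2).

For the algorithm, let $N_r$ be $N$ with an additional transition $(0,r)$. Occurrences of this transition can be moved to the start of any run. So $x$ is an avoider in $N_r$ exactly when all of $x+\mathbb Nr$ are avoiders in $N$. We run the algorithm of Section 7 on $N_r$ for every nonzero $r\in\mathbb N^d$ within the bound just proved. The vector $r$ has exponentially many bits, so $\sigma$ remains exponential in the input size. This proves membership in EXPSPACE.

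## 9. Lower bounds and proof of Corollary 3

**Co-emptiness and co-finiteness.** Given a VASS with a semilinear initial set, reverse its transitions and represent each state by a place. Every transition then consumes one state token and produces one. Let $Y$ consist of the encoded initial configurations together with all markings whose number of state tokens differs from one. This set has a semilinear description of polynomial size.

The avoiders of $Y$ correspond exactly to the unreachable configurations of the VASS. Co-emptiness and co-finiteness thus reduce to the complements of the two problems of Theorem 2, and so are in EXPSPACE. They are EXPSPACE-hard already for a single initial configuration [5]. The same reduction therefore gives both lower bounds in Theorem 2 and completes its proof.

**Infinitely many live markings.** Apply Section 8 to the target (6), answering queries as in Section 7.

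**Deadlock-free markings.** Let $Y$ be the set of markings that enable no transition. It satisfies (5) with $w=W$, so it has the form (6), and Section 7 applies.

**Live and bounded markings.** Rackoff [12] showed that an unbounded marking $y$ has a run $y\to^*y'\to^*y''$ with $y''\ge y'$ and $y''\ne y'$, whose length is at most doubly exponential in the size of the net, independently of $y$. Conversely, such a run proves unboundedness. The set of unbounded markings therefore satisfies (5) for a doubly exponential $w$, and membership of $a\in[0,w]^d$ in it is decidable in exponential space.

Add the unbounded markings to the target used for Theorem 1, and take the larger of the two thresholds. The avoiders are now exactly the live and bounded markings, and Section 7 applies again. Hardness holds because structural liveness is EXPSPACE-hard for conservative nets [6], in which every marking is bounded. ∎

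## References

1. E. Best, J. Esparza. Existence of home states in Petri nets is decidable. *Information Processing Letters* 116, 2016.
2. V. S. Grinberg, S. V. Sevast'yanov. Value of the Steinitz constant. *Functional Analysis and Its Applications* 14, 1980.
3. R. Guttenberg, M. Raskin, J. Esparza. Geometry of reachability sets of vector addition systems. CONCUR 2023. arXiv:2211.02889.
4. P. Jančar, J. Leroux. On the home-space problem for Petri nets and its Ackermannian complexity. *Logical Methods in Computer Science* 20(4), 2024.
5. P. Jančar, J. Leroux, G. Sutre. Co-finiteness and co-emptiness of reachability sets in vector addition systems with states. *Fundamenta Informaticae* 169, 2019.
6. P. Jančar, J. Leroux, J. Valůšek. Structural liveness of conservative Petri nets. *Logical Methods in Computer Science* 22(4), 2026. arXiv:2503.11590.
7. P. Jančar. Deciding structural liveness of Petri nets. SOFSEM 2017. arXiv:1608.02327.
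8. P. Jančar, D. Purser. Structural liveness of Petri nets is ExpSpace-hard and decidable. *Acta Informatica* 56, 2019.
9. P. Jančar, J. Valůšek. Structural liveness of immediate observation Petri nets. *Fundamenta Informaticae* 188(3), 2022. arXiv:2112.15524.
10. J. Leroux. Vector addition system reversible reachability problem. *Logical Methods in Computer Science* 9(1), 2013.
11. J. Leroux. Distance between mutually reachable Petri net configurations. FSTTCS 2019.
12. C. Rackoff. The covering and boundedness problems for vector addition systems. *Theoretical Computer Science* 6, 1978.
13. A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.
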